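\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[headings]{fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kdim}{K.\mspace{1mu}dim}
\DeclareMathOperator{\wdim}{w.\mspace{1mu}gl.\mspace{1mu}dim}
\newcommand{\op}{\mathrm{op}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title[Flat simple modules and von Neumann regularity]
{A ring whose simple modules are flat\\ need not be von Neumann regular}
\author{Claude}
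\date{Autonomous unpublished manuscript}
\keywords{SF-rings, von Neumann regular rings, maximal right ideals, cocritical right ideals, weak global dimension, Krull dimension}
\subjclass[2020]{Primary: 16E50, 16D40; Secondary: 16E10, 16P60}

\begin{abstract}
In 1975 Ramamurthi asked whether a ring whose simple right modules are all flat must be von Neumann regular. We answer this question in the negative. Over any field, and for any $n\in\{1,2,\dots,\infty\}$, we construct an algebra of weak global dimension $n$ whose simple left modules and simple right modules are all flat. It can be chosen to be primitive, or to have a nonzero nilpotent ideal. We can even make every module of Krull dimension below a prescribed bound flat. We also show that flatness of all simple modules is not a left-right symmetric condition. The smallest examples have cardinality $\aleph_1$, which is the least possible for a counterexample that is regular modulo its Jacobson radical.
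\end{abstract}

\maketitle

\section{Introduction}

Many properties of a commutative ring can be checked on its maximal ideals alone. Kaplansky's characterization of principal ideal rings among noetherian rings is one instance. Another concerns von Neumann regularity.

Call a right ideal $I$ of a ring $R$ \emph{pure} if $R/I$ is flat, or equivalently if $x\in Ix$ for all $x\in I$. A ring is (von Neumann) regular iff all of its right ideals are pure \cite[(4.21), (4.23)]{Lam}. If a maximal ideal $\m$ of a commutative ring $R$ is pure, then $R_\m$ is a field. This gives the following classical test; see also \cite{Ware}.

\begin{theorem}\label{commutative}
A commutative ring is regular iff all of its maximal ideals are pure, that is, iff all of its simple modules are flat.
\end{theorem}

Several tests of this kind survive in the noncommutative setting. Reyes \cite{Reyes} proved that a left and right noetherian ring whose maximal right ideals are principal is a principal right ideal ring. He also showed that the right noetherian property, and the right global dimension of a right noetherian ring, can be tested on cocritical right ideals. By work of Goodearl \cite{Goodearl75} and Bhatwadekar \cite{Bhatwadekar}, the maximal right ideals determine the global dimension of a noetherian ring when that dimension is finite.

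Whether Theorem~\ref{commutative} survives is an older problem. A ring is a \emph{right SF-ring} if its simple right modules are flat, and left SF-rings are defined similarly.

\begin{question}[Ramamurthi \cite{Ramamurthi}]\label{R question}
Is every right SF-ring regular?
\end{question}

Affirmative answers are known under many additional hypotheses. To the best of our knowledge the general question has remained open, even for rings that are SF on both sides. We show that the answer is negative, and that flatness of the simple modules places no bound on the weak global dimension.

\begin{theorem}\label{main}
Let $k$ be a field, let $\kappa$ be an uncountable regular cardinal (such as $\aleph_1$), and let $n\in\{1,2,\dots,\infty\}$. There is a $k$-algebra $R$ of dimension $\kappa$ such that:
\begin{itemize}
\item[\normalfont(1)] every left or right $R$-module of Krull dimension $<\kappa$ is flat; in particular, $R$ is a left and right SF-ring;
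\item[\normalfont(2)] $R$ has weak global dimension $n$; in particular, $R$ is not regular.
\end{itemize}
One may require either that $R$ have a nonzero ideal of square zero, or that $R$ be left and right primitive.
\end{theorem}

Thus regularity cannot be tested on maximal right ideals. Nor can it be tested on the $\alpha$-cocritical right ideals with $\alpha$ below any bound fixed in advance. The proof uses no set-theoretic hypotheses beyond ZFC.

In \S\ref{square zero section} we review flatness over square-zero extensions of regular rings. This reduces Question~\ref{R question} to finding a regular ring with a nonzero left module $V$ such that $S\otimes V=0$ for every simple right module $S$. In \S\ref{finite rank section} we record the effect of adjoining an ideal of finite rank operators to an algebra.

We iterate that operation transfinitely in \S\ref{regular algebra section}. The outcome is a regular algebra with a descending chain of ideals $I_\gamma$ that behaves very differently on the two sides. There is a nonzero left module $V$ with $I_\gamma V=V$ for all $\gamma$, whereas $\bigcap_\gamma MI_\gamma=0$ for \emph{every} right module $M$.

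Theorem~\ref{main} is deduced in \S\ref{counterexample section}, where we also give a right SF-ring that is not a left SF-ring. In \S\ref{previous section} we compare the construction with earlier work and explain why it has to be uncountable.

\subsection*{Conventions}
Rings have identity and modules are unital. The field $k$ is fixed, algebras are $k$-algebras, and unadorned tensor products are over $k$. The Jacobson radical and the weak global dimension of $R$ are written $\rad(R)$ and $\wdim(R)$. Krull dimension, written $\Kdim$, is that of Gabriel and Rentschler \cite[Ch.~15]{GW}; simple modules have Krull dimension $0$. A right ideal $P$ is $\alpha$-cocritical if $R/P$ has Krull dimension $\alpha$ and its proper factors have smaller Krull dimension.

We use the following facts about regular rings from \cite[Ch.~1]{GoodearlVNR}. Every module over a regular ring is flat, every finitely generated one-sided ideal is generated by an idempotent, and the Jacobson radical is zero. Matrix rings over regular rings are regular. If an ideal $I$ of a ring $R$ is regular as a ring without identity, and $R/I$ is regular, then $R$ is regular.

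\section{Review of square-zero extensions}\label{square zero section}

Given a ring $C$ and a $(C,C)$-bimodule $T$, let $C\ltimes T$ be the ring $C\oplus T$ in which $T$ is an ideal of square zero. We regard $C$-modules as $(C\ltimes T)$-modules annihilated by $T$. Let $T^{(m)}$ denote the $m$-th tensor power of $T$ over $C$, with $T^{(0)}=C$.

The homological algebra of these rings is well known; see \cite{FGR}. We include a proof of the case we need.

\begin{proposition}\label{square zero}
Let $C$ be a nonzero regular ring, let $T$ be a $(C,C)$-bimodule, and set $R=C\ltimes T$.
\begin{itemize}
\item[\normalfont(1)] A right $C$-module $M$ is flat over $R$ iff $M\otimes_CT=0$. The symmetric statement holds for left modules.
\item[\normalfont(2)] $\wdim(R)=\sup\{m\geq 0:T^{(m)}\neq 0\}$.
\end{itemize}
\end{proposition}

\begin{proof}
There is an exact sequence of right $R$-modules
\begin{equation}\label{syzygy}
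0\to M\otimes_CT\to M\otimes_CR\to M\to 0.
\end{equation}
Its middle term is flat over $R$ because $M$ is flat over $C$. Hence $M$ is flat over $R$ if $M\otimes_CT=0$. Applying $-\otimes_RC$ turns the inclusion in \eqref{syzygy} into the zero map $M\otimes_CT\to M$. Therefore $\Tor_1^R(M,C)\cong M\otimes_CT$, which completes the proof of (1).

The left term of \eqref{syzygy} is again a $C$-module. Iterating, we see that $M\otimes_CT^{(m)}$ is an $m$-th syzygy in a flat resolution of $M_R$. By (1), the flat dimension of $M_R$ is at most $m$ iff $M\otimes_CT^{(m+1)}=0$. Taking $M=C$ gives the inequality $\geq$ in (2). The reverse inequality follows because every right $R$-module $N$ is an extension of the $C$-modules $NT$ and $N/NT$.
\end{proof}

The simple modules of $C\ltimes T$ are those of $C$. This suggests the following term.

\begin{definition}
A left $C$-module $V$ is \emph{invisible} if $S\otimes_CV=0$ for every simple right $C$-module $S$.
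\end{definition}

For regular $C$, then, $C\ltimes T$ is a right SF-ring iff ${}_CT$ is invisible, and it is regular iff $T=0$. A commutative regular ring has no nonzero invisible module, since $(C/\m)\otimes_CV\cong V_\m$ for each maximal ideal $\m$. Our task is to find a noncommutative regular ring that has one.

\section{Adjoining operators of finite rank}\label{finite rank section}

\begin{definition}
A \emph{dual pair} over an algebra $\Lambda$ consists of a nonzero left $\Lambda$-module $P$, a right $\Lambda$-module $Q$, and a $k$-bilinear form $\langle\ ,\ \rangle\colon Q\times P\to k$ that is nondegenerate on both sides and satisfies $\langle qa,p\rangle=\langle q,ap\rangle$ for all $a\in\Lambda$.
\end{definition}

Suppose that $Q\neq0$ is a right $\Lambda$-module. Then $Q^*=\Hom_k(Q,k)$ is a left module via $(ap)(q)=p(qa)$. Any submodule $P\subseteq Q^*$ that separates the points of $Q$ forms a dual pair with $Q$. For instance, we may take the submodule generated by the coordinate functionals of a basis of $Q$, together with any further functionals we wish.

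Given a dual pair, set $F=P\otimes Q$. We make $\Lambda\oplus F$ into an algebra, with subalgebra $\Lambda$ and ideal $F$, by the rules
\[
a(p\otimes q)=ap\otimes q,\qquad (p\otimes q)a=p\otimes qa,\qquad
(p\otimes q)(p'\otimes q')=\langle q,p'\rangle\,p\otimes q'.
\]
Associativity follows from the identity $\langle qa,p\rangle=\langle q,ap\rangle$. The spaces $Q$ and $P$ become right and left modules over $\Lambda\oplus F$ via
\[
q(p'\otimes q')=\langle q,p'\rangle q',\qquad (p'\otimes q')p=\langle q',p\rangle p'.
\]
By nondegeneracy both modules are simple. Also, $\langle qx,p\rangle=\langle q,xp\rangle$ holds for all $x\in\Lambda\oplus F$.

The next lemma is a form of the classical structure theory of rings of finite rank operators.

\begin{lemma}\label{finite rank}
Keep the notation above.
\begin{itemize}
\item[\normalfont(1)] Every finite subset of $F$ lies in a subalgebra of $F$ isomorphic to a full matrix algebra over $k$. In particular, $F^2=F$.
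\item[\normalfont(2)] Let $B$ be an algebra, and let $M$ be a right module over $(\Lambda\oplus F)\otimes B$ with $MF=M$. Then $M\cong Q\otimes N$ for some right $B$-module $N$.
\item[\normalfont(3)] Every right $(\Lambda\oplus F)$-module $M$ with $MF=M$ is projective. The symmetric statement holds for left modules.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The given set lies in $P_1\otimes Q_1$ for finite-dimensional subspaces $P_1\subseteq P$ and $Q_1\subseteq Q$. By nondegeneracy there is a finite-dimensional subspace $Q_2\supseteq Q_1$ for which $P_1\to Q_2^*$ is injective. Nondegeneracy also makes $P\to Q_2^*$ surjective. Choose a subspace $P_2\supseteq P_1$ that maps bijectively onto $Q_2^*$. If $(p_i)$ and $(q_i)$ are dual bases of $P_2$ and $Q_2$, then the elements $p_i\otimes q_j$ are matrix units spanning $P_2\otimes Q_2$.

(2) Fix $p_0,q_0$ with $\langle q_0,p_0\rangle=1$. Then $e=p_0\otimes q_0$ is idempotent, and $N=Me$ is a $B$-module. The map
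\[
Q\otimes N\to M,\qquad q\otimes u\mapsto u(p_0\otimes q),
\]
is linear over $(\Lambda\oplus F)\otimes B$. It is surjective because $M=MF$ and
\[
m(p\otimes q)=\bigl(m(p\otimes q_0)\bigr)(p_0\otimes q),\qquad m(p\otimes q_0)\in N.
\]
Suppose that $\sum_{i=1}^r u_i(p_0\otimes q_i)=0$, with $u_i\in N$ and $q_1,\dots,q_r$ linearly independent. Choose $p_1,\dots,p_r$ with $\langle q_i,p_j\rangle=\delta_{ij}$. Right multiplication by $p_j\otimes q_0$ gives $u_j=u_je=0$. So the map is injective.

(3) Apply (2) with $B=k$, and note that $Q\cong p_0\otimes Q=e(\Lambda\oplus F)$. The definition of a dual pair is left-right symmetric, so the statement for left modules follows as well.
\end{proof}

\section{A regular algebra with an invisible module}\label{regular algebra section}

Fix an uncountable regular cardinal $\kappa$. We will repeatedly adjoin finite rank operators on the \emph{right regular} module, leaving ourselves freedom on the left.

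More precisely, we construct an increasing chain of algebras $A_\gamma$ ($\gamma<\kappa$) with
\[
A_0=k,\qquad A_{\gamma+1}=A_\gamma\oplus F_\gamma,\qquad
A_\mu=\bigcup_{\gamma<\mu}A_\gamma\quad\text{for limit ordinals }\mu.
\]
At the same time we construct nonzero elements $g_\gamma\in F_\gamma$ such that
\begin{equation}\label{chain of g}
g_\beta g_\gamma=g_\gamma\qquad\text{whenever }\beta\leq\gamma.
\end{equation}

Suppose that $A_\gamma$ and the $g_\beta$ for $\beta<\gamma$ have been constructed. The left ideal
\[
L_\gamma=\sum_{\beta<\gamma}A_\gamma(1-g_\beta)
\]
is proper. Indeed, suppose that $1$ were a finite sum of elements $a_\beta(1-g_\beta)$. Multiplying on the right by the $g_\beta$ of largest index would show that this element is zero, by \eqref{chain of g}.

Choose $p_\gamma\in A_\gamma^*$ with $p_\gamma(L_\gamma)=0$ and $p_\gamma(1)=1$. For $\beta<\gamma$ and $q\in A_\gamma$ we have $p_\gamma(qg_\beta)=p_\gamma(q)$, so that $g_\beta p_\gamma=p_\gamma$. Let $P_\gamma$ be the left submodule of $A_\gamma^*$ generated by $p_\gamma$ and the coordinate functionals of a basis of $A_\gamma$. Then $P_\gamma$ forms a dual pair with the right module $A_\gamma$. Set
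\[
F_\gamma=P_\gamma\otimes A_\gamma,\qquad g_\gamma=p_\gamma\otimes1,
\]
and form $A_{\gamma+1}=A_\gamma\oplus F_\gamma$ as in \S\ref{finite rank section}. The equations $p_\gamma(1)=1$ and $g_\beta p_\gamma=p_\gamma$ give \eqref{chain of g}. This completes the recursion.

Now put
\[
A=\bigcup_{\gamma<\kappa}A_\gamma=k\oplus\bigoplus_{\gamma<\kappa}F_\gamma,
\qquad I_\gamma=\bigoplus_{\gamma\leq\delta<\kappa}F_\delta,
\qquad V=A\Big/\sum_{\gamma<\kappa}A(1-g_\gamma).
\]
Because $F_\beta F_\delta\subseteq F_{\max(\beta,\delta)}$, each $I_\gamma$ is an ideal, and $A=A_\gamma\oplus I_\gamma$. By induction $\dim A_\gamma\leq\max(|\gamma|,\aleph_0)$. Hence $\dim A=\kappa$.

\begin{lemma}\label{basic properties}
The algebra $A$ has the following properties.
\begin{itemize}
\item[\normalfont(1)] $A\otimes B$ is regular for every regular algebra $B$. In particular, $A$ is regular.
\item[\normalfont(2)] $V\neq0$, and $I_\gamma V=V$ for all $\gamma<\kappa$.
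\item[\normalfont(3)] If $\mu\leq\delta<\kappa$, then $A_\delta$ is a free right $A_\mu$-module.
\end{itemize}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{finite rank}(1), every element of $F_\gamma\otimes B$ lies in a subring isomorphic to a matrix ring over $B$. So $F_\gamma\otimes B$ is a regular ideal of $A_{\gamma+1}\otimes B$, with factor ring $A_\gamma\otimes B$. Regularity passes to unions of chains, and transfinite induction finishes the proof.

(2) The argument that $L_\gamma$ is proper also shows that $V\neq0$. The image $v$ of $1$ generates $V$, and $av=ag_\gamma v\in I_\gamma V$ for all $a\in A$.

(3) Induct on $\delta$. As a right $A_\mu$-module,
\[
A_\delta=A_\mu\oplus\bigoplus_{\mu\leq\alpha<\delta}F_\alpha.
\]
Each $F_\alpha=P_\alpha\otimes A_\alpha$ is a free right $A_\alpha$-module, and $A_\alpha$ is free over $A_\mu$ by the inductive hypothesis.
\end{proof}

The next result is the heart of the paper. It says that no right module can behave as $V$ does on the left. We state it with a coefficient algebra $B$, which will be needed to obtain two-sided examples.

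\begin{theorem}[An intersection theorem]\label{intersection}
Let $B$ be a regular algebra. Every right $(A\otimes B)$-module $M$ satisfies
\[
\bigcap_{\gamma<\kappa}MI_\gamma=0.
\]
\end{theorem}

\begin{proof}
Let $s$ lie in the intersection. Given $\gamma$, write $s=\sum_i m_ix_i$ with $x_i\in I_\gamma$. Since $A\otimes B$ is regular, the left ideal generated by the $x_i$ is generated by an idempotent $y_\gamma\in I_\gamma\otimes B$. Then $x_iy_\gamma=x_i$ for all $i$, so that
\begin{equation}\label{fixed}
sy_\gamma=s\qquad\text{for all }\gamma<\kappa.
\end{equation}
Set $\gamma_0=0$, and recursively choose $\gamma_{n+1}>\gamma_n$ with $y_{\gamma_n}\in A_{\gamma_{n+1}}\otimes B$. Because $\kappa$ is regular and uncountable, the limit ordinal $\mu=\sup_n\gamma_n$ is less than $\kappa$. Write
\[
z_n=y_{\gamma_n}\in(A_\mu\cap I_{\gamma_n})\otimes B.
\]

Call a right $(A_\mu\otimes B)$-module \emph{thin} if $0$ is its only element $w$ with $wz_n=w$ for all $n$. The class of thin modules is closed under direct sums and under extensions. By \eqref{fixed}, it suffices to place $s$ in a thin submodule of $M$.

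We first claim that $A_\delta\otimes N$ is thin whenever $\mu\leq\delta<\kappa$ and $N$ is a right $B$-module. By Lemma~\ref{basic properties}(3) we may assume that $\delta=\mu$. Suppose that $w\in A_\mu\otimes N$ is fixed by every $z_n$, and choose $n$ with $w\in A_{\gamma_n}\otimes N$. Since $w=wz_n\in I_{\gamma_n}\otimes N$ and $A_{\gamma_n}\cap I_{\gamma_n}=0$, we get $w=0$. This proves the claim.

Now consider $y_\mu$. There are ordinals $\mu\leq\delta_1<\dots<\delta_r<\kappa$ such that
\[
y_\mu\in(F_{\delta_1}\oplus\dots\oplus F_{\delta_r})\otimes B.
\]
Define
\[
M_j=MF_{\delta_j}+\dots+MF_{\delta_r}\quad(1\leq j\leq r),\qquad M_{r+1}=0.
\]
Each $MF_\delta$ is stable under $A_{\delta+1}\otimes B$. Hence $M_j$ and $M_{j+1}$ are both modules over $A_{\delta_j+1}\otimes B$, and so over $A_\mu\otimes B$. Because $F_{\delta_j}^2=F_{\delta_j}$, we have
\[
(M_j/M_{j+1})F_{\delta_j}=M_j/M_{j+1}.
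\]
The right module in the dual pair defining $F_{\delta_j}$ is $A_{\delta_j}$ itself. Thus Lemma~\ref{finite rank}(2) gives $M_j/M_{j+1}\cong A_{\delta_j}\otimes N_j$ for some right $B$-module $N_j$.

These factors are thin by the claim, so $M_1$ is thin. Finally $s=sy_\mu\in M_1$, and therefore $s=0$.
\end{proof}

It follows at once that every simple right $A$-module is annihilated by some $I_\gamma$, so that $V$ is invisible. To reach modules of higher Krull dimension we use a standard observation.

\begin{lemma}\label{chains}
If a module $M$ has Krull dimension $<\kappa$, then every descending chain $(M_\gamma)_{\gamma<\kappa}$ of submodules is eventually constant.
\end{lemma}

\begin{proof}
We show by induction on $\beta$ that a module with Krull dimension that has a strictly descending chain of submodules indexed by the ordinal $\omega^\beta+1$ has Krull dimension at least $\beta$. This is clear for $\beta=0$.

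Let $\beta'<\beta$. The terms with indices $\omega^{\beta'}\cdot i$, for $i<\omega$, form a descending sequence. By induction all of its factors have Krull dimension at least $\beta'$. The definition of Krull dimension then forces the dimension of the module to exceed $\beta'$. This completes the induction.

If the given chain is not eventually constant, then it has a strictly descending subchain of order type $\kappa$, because $\kappa$ is regular. Since $\omega^\beta<\kappa$ for all $\beta<\kappa$, this contradicts $\Kdim(M)<\kappa$.
\end{proof}

\begin{corollary}\label{invisible}
Let $B$ be a regular algebra. If $M$ is a right $(A\otimes B)$-module of Krull dimension $<\kappa$, then
\[
M\otimes_{A\otimes B}(V\otimes B)\cong M\otimes_AV=0.
\]
\end{corollary}

\begin{proof}
The submodules $MI_\gamma$ form a descending chain. By Lemma~\ref{chains} and Theorem~\ref{intersection}, $MI_\gamma=0$ for some $\gamma$. Since $V=I_\gamma V$, the tensor product $M\otimes_AV$ is spanned by elements $m\otimes xv=mx\otimes v=0$ with $x\in I_\gamma$.
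\end{proof}

\section{Counterexamples to Ramamurthi's question}\label{counterexample section}

The quickest counterexample is a triangular matrix ring. It also shows that the SF condition is not symmetric.

\begin{example}\label{one-sided}
\emph{A right SF-ring that is not a left SF-ring, and hence is not regular.} Let
\[
R=\begin{pmatrix}A&V\\0&k\end{pmatrix}=(A\times k)\ltimes V.
\]
Here $C=A\times k$ acts on $V$ through $A$ on the left and through $k$ on the right. A simple right $C$-module $S$ is either a simple $A$-module or the second factor $k$. In the first case $S\otimes_CV=0$ by Corollary~\ref{invisible}. In the second case $S\otimes_CV=0$ because $(1,0)$ kills $S$ and fixes $V$. By Proposition~\ref{square zero}(1), $R$ is a right SF-ring.

On the other hand, $V\otimes_Ck\cong V\neq0$. So the simple left $R$-module $k$ is not flat.\qed
\end{example}

To obtain examples that are SF on both sides and have large weak dimension, we need a bimodule that is invisible from both sides but has nonzero tensor powers.

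\begin{lemma}\label{bimodule}
The algebra $D=A\otimes A^{\op}$ is regular. There is a $(D,D)$-bimodule $T$ with $\dim T\leq\kappa$ such that:
\begin{itemize}
\item[\normalfont(1)] $M\otimes_DT=0$ and $T\otimes_DM'=0$ for every right module $M$ and every left module $M'$ of Krull dimension $<\kappa$;
\item[\normalfont(2)] $T^{(m)}\neq0$ for all $m$.
\end{itemize}
\end{lemma}

\begin{proof}
Regularity follows from Lemma~\ref{basic properties}(1) with $B=A^{\op}$. Let $X$ be the left $D$-module $V\otimes A^{\op}$. By Corollary~\ref{invisible}, $M\otimes_DX=0$ for every $M$ as in (1).

The map $a\otimes b^{\op}\mapsto b\otimes a^{\op}$ is an anti-automorphism of $D$. It interchanges left and right modules, and it turns $X$ into the right module $Y=A\otimes V$ with action
\[
(c\otimes v)(a\otimes b^{\op})=ca\otimes bv.
\]
Hence $Y\otimes_DM'=0$ for every $M'$ as in (1). The bimodule $T=X\otimes Y$ therefore satisfies (1).

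For (2), note that
\[
Y\otimes_DX\cong(A\otimes_AV)\otimes(V\otimes_{A^{\op}}A^{\op})\cong V\otimes V\neq0.
\]
Thus, for $m\geq1$, the space $T^{(m)}\cong X\otimes(Y\otimes_DX)^{\otimes(m-1)}\otimes Y$ is a tensor product over $k$ of nonzero vector spaces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first construct examples with a nonzero ideal of square zero. Let $D$ and $T$ be as in Lemma~\ref{bimodule}. If $n=\infty$, put $C=D$ and $U=T$.

If $n$ is finite, put $C=D_0\times\dots\times D_n$ with each $D_i=D$, and put $U=T_1\oplus\dots\oplus T_n$. Here $T_i$ is a copy of $T$ on which $C$ acts through $D_{i-1}$ on the left and through $D_i$ on the right. For $1\leq m\leq n$, the $m$-th tensor power of $U$ over $C$ is a direct sum of $n-m+1$ copies of $T^{(m)}$. It is zero for $m>n$.

In either case let $R=C\ltimes U$, an algebra of dimension $\kappa$. By Proposition~\ref{square zero}(2), $\wdim(R)=n$.

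Let $M$ be a right $R$-module of Krull dimension $<\kappa$. Both $MU$ and $M/MU$ are $C$-modules of Krull dimension $<\kappa$. Their components over the factors $D$ of $C$ also have Krull dimension $<\kappa$. By Lemma~\ref{bimodule}(1), both modules are killed by $-\otimes_CU$, and by Proposition~\ref{square zero}(1) both are flat over $R$. Hence $M$ is flat. The same argument applies to left modules.

\medskip

We now enlarge $R$ to a primitive algebra. Let $Q$ be a free right $R$-module of countably infinite rank, and let $P\subseteq Q^*$ be generated by the coordinate functionals of a $k$-basis. Form $R^+=R\oplus F$ with $F=P\otimes Q$, as in \S\ref{finite rank section}. This algebra again has dimension $\kappa$.

Elements of $F$ act on $Q$ with finite rank, and nonzero elements of $R$ act with infinite rank. Moreover, $F$ acts faithfully. So the simple right $R^+$-module $Q$ is faithful. The identity $\langle qx,p\rangle=\langle q,xp\rangle$ shows that the simple left module $P$ is faithful as well. Thus $R^+$ is left and right primitive.

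By Lemma~\ref{finite rank}(1), each $x\in F$ lies in $Fx\cap xF$. So $R=R^+/F$ is flat over $R^+$ on both sides, and every flat $R$-module is flat over $R^+$. A flat resolution over $R$ is therefore a flat resolution over $R^+$. Consequently $\Tor^{R^+}_i$ and $\Tor^R_i$ agree on $R$-modules, and an $R$-module has the same flat dimension over both rings.

For any right $R^+$-module $M$, the submodule $MF$ is projective by Lemma~\ref{finite rank}(3), and $M/MF$ is an $R$-module. It follows that $\wdim(R^+)=\wdim(R)=n$. If $\Kdim(M)<\kappa$, then $M/MF$ is flat over $R$, so $M$ is flat over $R^+$. Left modules are treated in the same way. Thus $R^+$ satisfies (1) and (2).
\end{proof}

\begin{corollary}
For every ordinal $\alpha_0$ there is a ring that is not regular, but in which every $\alpha$-cocritical left or right ideal with $\alpha\leq\alpha_0$ is pure.
\end{corollary}

\begin{proof}
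Apply Theorem~\ref{main} with $\kappa>\alpha_0$.
\end{proof}

\section{Previous work and the role of uncountability}\label{previous section}

Earlier work on Question~\ref{R question} gives conditions under which an SF-ring is regular. The simplest is the noetherian condition. Over a right noetherian right SF-ring the simple right modules are finitely presented and flat, hence projective, and so the ring is semisimple. Rege \cite{Rege} obtained an affirmative answer for reduced rings and for rings whose maximal one-sided ideals are two-sided. Further sufficient conditions appear in \cite{Chen,Xiao,ZhangDu,Zhou}. Theorem~\ref{main} shows that some hypothesis is necessary, and that neither primitivity nor finite weak dimension suffices.

Our construction owes a debt to the solution of Kaplansky's problem of whether prime regular rings are primitive. Fisher and Snider \cite{FisherSnider} gave an affirmative answer under a countability hypothesis, and Domanov \cite{Domanov} gave an uncountable counterexample; see also \cite{ABR}. The idea of using uncountably many ideals to exclude faithful simple modules comes from that work. Here the exclusion must take place on one side only, a kind of asymmetry first exhibited by Bergman \cite{Bergman}. In our setting it comes from the freeness in Lemma~\ref{basic properties}(3).

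As in Kaplansky's problem, countable regular rings are well behaved.

\begin{proposition}\label{countable}
A countable regular ring $C$ has no nonzero invisible module.
\end{proposition}

\begin{proof}
Let $N$ be a left $C$-module with a nonzero element $u$, and list the elements of $C$ as $r_0,r_1,\dots$. We construct finitely generated right ideals $0=K_0\subseteq K_1\subseteq\cdots$ with $u\notin K_jN$.

Given $K_j$, write $K_j+r_jC=eC$ with $e$ idempotent. If $u\notin eN$, put $K_{j+1}=eC$. Otherwise put $K_{j+1}=K_j+(1-e)C$. In the second case $K_{j+1}N\cap eN=K_jN$, so that $u\notin K_{j+1}N$. In this case we also have $K_{j+1}+r_jC=C$.

The union $K$ of the $K_j$ satisfies $u\notin KN$, so it is proper. For each $r\in C$, either $r\in K$ or $K+rC=C$. Hence $K$ is a maximal right ideal, and $(C/K)\otimes_CN\cong N/KN\neq0$.
\end{proof}

\begin{theorem}\label{sharp}
Let $R$ be a right SF-ring such that $R/\rad(R)$ is countable and regular. Then $R$ is regular.
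\end{theorem}

\begin{proof}
Put $J=\rad(R)$ and let $z\in J$. For every simple right module $S$, flatness makes $S\otimes_RRz\to S$ injective. Its image is $Sz=0$. So $Rz/Jz$ is an invisible module over $R/J$, and it vanishes by Proposition~\ref{countable}. Nakayama's Lemma gives $z=0$. Thus $J=0$.
\end{proof}

If $k$ is countable and $\kappa=\aleph_1$, then the square-zero extensions of \S\ref{counterexample section} have cardinality $\aleph_1$ and are regular modulo their radicals. Theorem~\ref{sharp} shows that no smaller counterexample has the latter property.

All of our examples are uncountable and have proper nonzero ideals. Their flat modules are also guaranteed only up to a bound on the Krull dimension. We have not decided whether these features can be avoided.

\begin{question}
Is every countable right SF-ring regular? Is every simple right SF-ring regular?
\end{question}

\begin{question}
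Suppose that every cocritical right ideal of a ring, of whatever Krull dimension, is pure. Must the ring be regular?
\end{question}

\end{document}
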